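\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bH}{\mathbf H}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Factorial growth for the quintic threefold]{Factorial growth of the Gopakumar--Vafa index of the quintic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

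\begin{abstract}
We prove that the five-dimensional BPS index of the quintic threefold, formed from its Gopakumar--Vafa invariants of all genera, grows faster than every exponential in the degree $d$. Its maximum over the spin exceeds $d^{cd}$ for some $c>0$ and infinitely many $d$. Its generating series therefore has no domain of convergence, as the black hole entropy conjecture of Katz, Klemm and Vafa predicts. We do not reach the conjectured rate $\exp(cd^{3/2})$.

The proof sets the conifold gap against Donaldson--Thomas wall-crossing. Wall-crossing shows that slower growth would force a bound on the Gromov--Witten invariants that is uniform in the genus. The gap shows that this bound is false.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The entropy conjecture of Katz--Klemm--Vafa \cite{KKV} says that the Gopakumar--Vafa (GV) invariants of a compact Calabi--Yau threefold count the states of five-dimensional black holes. In degree $d$, a suitable sum over all genera should then have size $\exp(cd^{3/2})$. In each fixed genus the invariants of the quintic grow only exponentially, a contrast already discussed in \cite{Va}. The conjecture has been tested numerically \cite{HKMT,AKP} on the high-genus tables obtained from the conifold gap \cite{HKQ}. For $K3\times E$ the corresponding counts are coefficients of the reciprocal of the Igusa cusp form \cite{OP}. For the quintic it has not been known, to our knowledge, whether the growth is faster than exponential. The obstacle is that about $d^2/10$ genera contribute in degree $d$, with signs, while mirror symmetry controls one genus at a time.

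\medskip

We prove that the growth is at least factorial along a sequence of degrees. The starting point is the conifold gap theorem of Chang--Guo--You--Zhang \cite{CGYZ}, which we use for all genera at once.

Apart from its genus-zero GV terms, the degree $d$ free energy is a trigonometric polynomial in the string coupling $\lambda$, of degree about $d^2/10$. The gap forces it to vary exponentially on the scale $\lambda\sim1/d$. A polynomial of that degree can do this without being large. However, its high frequencies come from two-dimensional sheaves, and tensoring with $\cO(1)$ repeats them from one degree to another. We use this to cancel the high frequencies on one side, by an expression in lower degrees that is exponentially small. What remains can vary on the scale $1/d$ only if it is very large for some real $\lambda$.
\[
\text{subfactorial growth}
\ \xrightarrow{\ \text{wall-crossing}\ }\
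\text{a bound uniform in }g
\ \xrightarrow{\ \text{conifold gap}\ }\
\text{contradiction}.
\]

\subsection{The entropy conjecture for the quintic}
Let $X$ be a smooth quintic threefold, with Gromov--Witten (GW) invariants $N_{g,d}$. Put $y=e^{i\lambda}$. The GV invariants $n_{g,d}$ are defined by
\begin{equation}\label{eq:GV}
\Phi_d(y):=\sum_{g\ge0}N_{g,d}\lambda^{2g-2}
=\sum_{j\mid d}\frac1j\sum_{g\ge0}n_{g,d/j}\,(2-y^j-y^{-j})^{g-1},\qquad d\ge1.
\end{equation}
They vanish for $g>1+(d^2+5d)/10$, by \cite{LR}. Write $\Phi_d=\Phi_d^0+\Phi_d^+$, where $\Phi^0_d$ collects the terms with $g=0$ on the right of \eqref{eq:GV}. Then $\Phi^+_d$ is a Laurent polynomial, invariant under $y\mapsto y^{-1}$, with exponents in $[-d^2,d^2]$. We write $\Phi(Q)=\sum_d\Phi_dQ^d$, and similarly $\Phi^0(Q)$ and $\Phi^+(Q)$.

The index of \cite{KKV}, in degree $d$ and spin $m/2$, is
\[
\Omega(d,m)=\sum_{g\ge0}\binom{2g+2}{g+1+m}n_{g,d}.
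\]
Equivalently,
\begin{equation}\label{eq:index}
\sum_m\Omega(d,m)(-y)^m=\sum_{g\ge0}n_{g,d}\,(2-y-y^{-1})^{g+1}.
\end{equation}

\begin{conjecture}[\cite{KKV,HKMT}]\label{conj}
As $d\to\infty$, one has $\log|\Omega(d,0)|\sim\frac{4\pi}{3\sqrt{10}}\,d^{3/2}$.
\end{conjecture}

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that
\[
\max_m|\Omega(d,m)|\ \ge\ d^{\,cd}
\]
for infinitely many $d$.
\end{theorem}

\begin{corollary}\label{cor}
The series $\sum_{d,m}\Omega(d,m)y^mQ^d$ converges absolutely at no point of $(\CC^*)^2$. For no $Q\ne0$ does $\Phi^+(Q)$ or $\exp\Phi^+(Q)$, as a power series in $Q$, converge uniformly on $|y|=1$.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} does not prove Conjecture~\ref{conj}. It gives $d\log d$ in place of $d^{3/2}$, it does not specify the spin, and we do not compute $c$. Divergence of the GV product is discussed in \cite{DM}. For $|y|\neq1$ it is already caused by the curves of genus about $d^2/10$, and says nothing about the size of the index. The content of Corollary~\ref{cor} is at real $\lambda$.
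\end{remark}

\subsection{The conifold point}
Put $z=5^5q$ and $\Delta=1-z$. Define the periods $I_0,\dots,I_3$ by
\[
\sum_{j=0}^3I_j\epsilon^j=\sum_{n\ge0}q^{n+\epsilon}\,
\frac{\prod_{k=1}^{5n}(5\epsilon+k)}{\prod_{k=1}^n(\epsilon+k)^5}\pmod{\epsilon^4}.
\]
Set $t=-I_1/I_0$, $Q=e^{-t}$, $I_{11}=-z\,dt/dz$ and $\partial=Q\partial_Q$. Let $F_g$ be the genus $g$ GW potential, including its degree zero terms. The mirror theorem \cite{Gi,LLY} gives
\begin{equation}\label{eq:mirror}
\partial F_0=5I_2/I_0,\qquad \partial^3F_0=5/(\Delta I_0^2I_{11}^3).
\end{equation}
Let $t_c$ be the value of $t$ at the conifold point $z=1$, and let $\mathscr U=\CC\smallsetminus[1,\infty)$.

\begin{proposition}\label{prop:g0}
The functions $I_0$ and $I_{11}$ have no zeros in $\mathscr U$. Moreover:
\begin{enumerate}
\item[(a)] the map $z\mapsto Q$ has a holomorphic inverse on $|Q|<e^{-t_c}$, with values in $\mathscr U$;
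\item[(b)] $|\exp(\partial^2F_0)|\le e^{-12}$ on this disc;
\item[(c)] $(t-t_c)/\Delta\to+\infty$ as $z$ increases to $1$.
\end{enumerate}
\end{proposition}

Part (a) is expected from \cite{CDGP}, and is related to a conjecture of Krattenthaler--Rivoal \cite{KR}. Part (b) is what makes our correction term small.

\subsection{A bound uniform in the genus}

\begin{definition}
We call the GW invariants \emph{tame} if for every $t>t_c$ there is $C_t$ such that
\[
|N_{g,d}|\le C_t\,e^{td}d^{2g}\qquad\text{for all }g\ge0,\ d\ge1.
\]
\end{definition}

For each fixed $g$ such a bound holds, and it agrees with the asymptotics predicted in \cite{BCOV}. Tameness asks for a constant that does not depend on $g$.

\begin{theorem}\label{thm:gap}
The GW invariants of the quintic are not tame.
\end{theorem}

\begin{theorem}\label{thm:tame}
Suppose that
\begin{equation}\label{H}\tag{H}
\max_{|y|=1}|\Phi_d^+(y)|\le\exp\bigl(o(d\log d)\bigr).
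\end{equation}
Then the GW invariants of the quintic are tame.
\end{theorem}

Together these show that \eqref{H} is false, and Theorem~\ref{thm:main} follows in Section~\ref{sec:end}.

\begin{remark}
Tilt wall-crossing between curves and two-dimensional sheaves was developed by Toda \cite{To} and Feyzbakhsh--Thomas \cite{FT0,FT1}, and applied to the quintic in \cite{LR,AFKPS}. Our analysis of the walls follows these papers. The new step is the elimination of the rank zero invariants in Section~\ref{sec:elim}, which needs no information about their values or their modularity. The idea that the vanishing period governs the large genus growth, in every frame, is familiar in physics; see \cite{GKKM}.
\end{remark}

Section~\ref{sec:feynman} recalls the Feynman rule and the gap, and proves Theorem~\ref{thm:gap}. Section~\ref{sec:wall} constructs the correction that cancels the high frequencies. Section~\ref{sec:strip} proves Theorems~\ref{thm:tame} and~\ref{thm:main}. The appendix proves Proposition~\ref{prop:g0}.

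\section{The Feynman rule revisited and the proof of Theorem~\ref{thm:gap}}\label{sec:feynman}

\subsection{Two structure theorems}
For $2g-2+m>0$ put
\[
P_{g,m,n}=\frac{(2g+m+n-3)!}{(2g+m-3)!}\,
\Bigl(\frac5{\Delta I_0^2}\Bigr)^{g-1}I_{11}^m\,\partial^mF_g .
\]
In the remaining stable cases put $P_{1,0,n}=-\frac{28}3(n-1)!$ and $P_{0,m,n}=0$. Let $\mathscr R_0$ be the $\mathbb Q$-algebra generated by $\Delta^{-1}$, $I_{11}^{-1}z\partial_zI_{11}$ and $I_0^{-1}(z\partial_z)^kI_0$ for $k\le3$. By \cite{CGL1}, every $P_{g,m,n}$ lies in $\mathscr R_0$. So Proposition~\ref{prop:g0} shows that $\sum_dN_{g,d}Q^d$ converges on $|Q|<e^{-t_c}$ for each $g$. By M\"obius inversion,
\begin{equation}\label{eq:ad}
a_d:=\sum_{j\mid d}|n_{0,d/j}|=O(e^{td})\qquad\text{for every }t>t_c .
\end{equation}

Regard a family $(v_{g,m,n})_{2g-2+m+n>0}$ as a family of symmetric multilinear forms on $\CC^2$. A \emph{graph transform} of $v$ is the sum over connected stable graphs, weighted by $1/|\mathrm{Aut}|$, with $v$ at the vertices, a fixed symmetric bivector on the edges and a fixed unipotent matrix on the legs. On generating functions it is the exponential of a second order operator with constant coefficients, followed by a linear substitution. Its inverse is therefore a graph transform, whose entries are polynomials in the original ones.

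We use the following two results.

\smallskip\noindent
\textbf{The Feynman rule} \cite[Theorem~1]{CGL2}. There is a graph transform with entries in $\mathscr R_0$ that takes $(P_{g,m,n})$ to a family $(f_{g,m,n})$ in which $f_{g,m,n}$ is a polynomial in $z/\Delta$ of degree at most $3g-3+m$.

\smallskip\noindent
\textbf{The conifold gap} \cite[Theorem~2]{CGYZ}. Let $\omega_0=1+O(\Delta^3)$ be the holomorphic period at $\Delta=0$ with this expansion, let $\omega_1=\Delta+O(\Delta^2)$ be the vanishing period, and put $\tau_c=\omega_1/\omega_0$. Let $\iota$ be the differential homomorphism that fixes $\mathbb Q(z)$ and sends $I_0\mapsto\omega_0$, $I_{11}\mapsto z\partial_z\tau_c$. For $g\ge2$, the expansion $F_g^c=\iota(F_g)$ satisfies
\begin{equation}\label{eq:gap}
F^c_g-\frac{(-1)^{g-1}B_{2g}}{5^{g-1}\,2g(2g-2)\,\tau_c^{2g-2}}\in\CC[[\Delta]].
\end{equation}

Fix $\delta_0>0$ so that $\omega_0$, $\tau_c/\Delta$ and $z\partial_z\tau_c$ are holomorphic and nonzero on $|\Delta|\le\delta_0$. All $F_g^c$ are then holomorphic on $\mathscr U^c=\{0<|\Delta|\le\delta_0\}$. Since $\iota$ fixes $f$, both $P$ and $\iota(P)$ are graph transforms of the same family $f$.

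\subsection{Graph transforms and growth in the genus}
Say that a family of numbers has \emph{type} $(C,r)$ if
\[
|v_{g,m,n}|\le C^{1+m+n}\,m!\,n!\,(2g)!\,r^{-2g}.
\]

\begin{lemma}\label{lem:graph}
Let $v$ have type $(C,r)$, and let the edge and leg entries have modulus at most $C$. Then the graph transform, even with all terms replaced by their moduli, has type $(C',r/2)$. Here $C'$ depends only on $C$ and $r$.
\end{lemma}

\begin{proof}
Put $N=m+n$. Consider stable graphs of genus $g$ with $N$ legs, $V$ vertices, $E$ edges, first Betti number $b$, and $V_+$ vertices of positive genus. Put $j=b+\max(V_+-1,0)\le g$. Genus zero vertices have valence at least three, so $V$ and $E$ are $O(j+N+1)$.

Forget the genera, and label the vertices and the half-edges at each vertex. Counting such labelled graphs gives
\[
\sum\frac{\prod_v\mathrm{val}(v)!}{|\mathrm{Aut}|}\le2^{2E+N+V}\frac{(2E+N)!}{V!\,E!}\le C_1^{j+N+1}N!\,j!,
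\]
where we used $E=b+V-1$. There are at most $2^{V+g}$ ways to assign the genera. Since $(2a)!(2a')!\le2(2a+2a'-2)!$ for $a,a'\ge1$, each assignment has $\prod_v(2g_v)!\le2^V(2g-2j)!$. The whole sum is therefore at most
\[
C_2^{N+1}N!\;2^gr^{-2g}\sum_{j=0}^gC_2^{\,j}\,j!\,(2g-2j)! .
\]
Now use $j!(2g-2j)!\le(2g)!/j!$ and $N!\le2^Nm!\,n!$.
\end{proof}

\begin{lemma}\label{lem:gevrey}
Let $U$ be a compact subset of $\mathscr U$. There is a constant $C$ with the following property. Let $B\ge1$ and $D\le\infty$, and suppose that $|N_{g,d}|\le e^{Bd}d^{2g}$ for all $g\ge0$ and $1\le d\le D$. Then
\[
|F_g|\le(2g)!\,(Ce^{3B})^g\quad\text{on }U,\qquad 2\le g\le D/3 .
\]
The same holds for $F_g^c$ on compact subsets of $\mathscr U^c$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $B$ and $D$. Truncate the potentials at degree $D$, and let $\bar P$ and $\bar f$ be the resulting families. The constant map formula gives $N_{g,0}=O((2g)!)$, and $\sum_dd^ke^{-2d}\le k!$. Hence $\bar P$ has a fixed type on a disc $|z|\le c_0e^{-B}$ on which $|Q|\le e^{-B-2}$. By Lemma~\ref{lem:graph}, so does $\bar f$.

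Put $k=3g-3+m$ and suppose $k\le D$. Then $\Delta^kf_{g,m,n}$ is a polynomial in $z$ of degree at most $k$, and it agrees with $\Delta^k\bar f_{g,m,n}$ modulo $z^{D+1}$. Cauchy's inequalities for its coefficients show that $e^{-Bk}f_{g,m,n}$ has a fixed type on $U$.

Finally, $P_{g,0,0}$ and $\iota(P_{g,0,0})$ are graph sums in $f$. In each graph, the numbers $k$ at the vertices are at most $3g\le D$, and so is their sum. Another application of Lemma~\ref{lem:graph} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}
Suppose that the invariants are tame. For real $z<1$ close to $1$, put
\[
\Gamma(z)=\limsup_{g\to\infty}\bigl(|F_g^c(z)|/(2g)!\bigr)^{1/2g}.
\]
We estimate $\Gamma(z)$ in two ways.

Apply Lemma~\ref{lem:gevrey} with $D=\infty$ on the circle $|\Delta|=\delta_0$. By the maximum principle, the holomorphic function in \eqref{eq:gap} is bounded by $(2g)!\,C^g$ on the whole disc $|\Delta|\le\delta_0$. Since $|B_{2g}|\sim2(2g)!/(2\pi)^{2g}$, the pole dominates when $\Delta$ is small, and
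\begin{equation}\label{eq:rate}
\Gamma(z)=\frac1{2\pi\sqrt5\,\tau_c}.
\end{equation}

On the other hand, put $x=t(z)-t_c\in(0,1)$. Tameness at $t_c+x/2$ gives
\[
|\partial^mF_g(z)|\le C_z\,(2g+m)!\,(4/x)^{2g+m}\le C_z\,(2g)!\,m!\,(8/x)^{2g+m}.
\]
So $P(z)$ has type $(C'_z,r)$ with $r=\frac x{16}I_0\sqrt{\Delta/5}$. Apply Lemma~\ref{lem:graph} twice, passing from $P$ to $f$ and from $f$ to $\iota(P)$. This gives $\Gamma(z)\le64\,\omega_0/(I_0x)$.

Comparing with \eqref{eq:rate}, we get $t-t_c=O(\tau_c)=O(\Delta)$. This contradicts Proposition~\ref{prop:g0}(c). \qed

\section{Decomposition of the wall-crossing operator}\label{sec:wall}

In this section $D$ is a large integer, $R$ is an integer with $2\le R\le D^{1/100}$, and
\[
K=\lceil D/R\rceil .
\]
We truncate $\Phi$, $\Phi^0$ and $\Phi^+$ at degree $D$ in $Q$. Put
\begin{equation}\label{eq:theta}
\vartheta(Q)=(Qy)^5\exp\Bigl(-\sum_{d\le D}(1-y^d)^2\Phi_dQ^d\Bigr),\qquad Y(Q)=\partial\log\vartheta .
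\end{equation}
Their coefficients are Laurent polynomials in $y$. At $y=1$, and without the truncation, they are $\exp(\partial^2F_0)$ and $\partial^3F_0$.

\begin{definition}
Let $C_0\ge1$. A pair $(y,t)$ with $e^{-1/D}\le|y|\le1$ and $0<t\le\log^2D$ is \emph{$C_0$-admissible} if
\begin{enumerate}
\item[(A1)] $\sum_{d\le D}\bigl(d\,|\Phi^+_d(y)|+d^3a_d\bigr)e^{-td}\le C_0$;
\item[(A2)] $|\vartheta(Q)|\le e^{-10}$ and $|Y(Q)|\ge1/C_0$ for $|Q|\le e^{-t}$.
\end{enumerate}
\end{definition}

The aim of this section is the following theorem. It does not assume \eqref{H}.

\begin{theorem}\label{thm:cancel}
Fix $C_0$. For all sufficiently large $D$ and all $R$ as above, there is a Laurent polynomial $E(y)$ such that
\begin{enumerate}
\item[(a)] $y^{3KD}(\Phi_D^++E)$ is a polynomial in $y$;
\item[(b)] $|E(y)|\le e^{tD-K}$ for every $C_0$-admissible pair $(y,t)$.
\end{enumerate}
\end{theorem}

\subsection{Wall-crossing as an operator}
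For $c\ge0$ put
\[
\mu_c=\pm\,Q^{-5\binom c2}y^{-5\binom{c+1}3},\qquad
Z_c=\mu_c\exp\Bigl(\Phi(Qy^c)-\Phi^0(Q)-c\bigl(\Phi^0(Qy)-\Phi^0(Q)\bigr)\Bigr).
\]
The signs are fixed in the proof of Proposition~\ref{prop:wall} and play no further role. The coefficient of $Q^d$ in $\log(Z_c/\mu_c)$ is
\begin{equation}\label{eq:logZ}
y^{cd}\,\Phi_d^++\bigl(y^{cd}-1-c(y^d-1)\bigr)\Phi^0_d .
\end{equation}
The second term is a polynomial in $y$, of modulus at most $c^2d^2a_d$ on $|y|\le1$. Also
\begin{equation}\label{eq:second}
\frac{Z_{c+1}^2}{Z_cZ_{c+2}}=\pm\vartheta(Qy^c).
\end{equation}

Let $A=\CC((y))[Q]/(Q^{D+1})$, let $u$ be a further variable, and put
\[
\mathcal M=\prod_{c\ge0}u^c\mu_cA,\qquad W=\sum_{c\ge0}u^cZ_c\in\mathcal M .
\]
We write $V_c$ for the coefficient of $u^c$ in $V\in\mathcal M$. We say that $u^c\mu_cQ^d$ has \emph{relative degree} $d$. Let $\fg$ be the nilpotent Lie algebra of operators
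\[
\sum_{r=1}^Ru^r\bigl(\alpha_r+\beta_r\,u\partial_u+\gamma_r\,\partial\bigr),\qquad\alpha_r,\beta_r,\gamma_r\in Q^{rK}A .
\]
It acts on $\mathcal M$, because $\mu_c/\mu_{c+r}$ is a monomial with nonnegative exponents. An element of $\exp\fg$ raises $c$ by at most $R$.

A component $V_c$ is \emph{$\Lambda$-bounded} if its coefficient in each relative degree $d$ has $y$-order at least $-\Lambda d$. An element of $\fg$ is \emph{$\Lambda$-bounded} if its coefficient of each $Q^e$ has $y$-order at least $-\Lambda e$. Such elements form a Lie subalgebra, and their action preserves $\Lambda$-boundedness.

\begin{proposition}\label{prop:wall}
There is $\mathsf S\in\exp\fg$ such that $(\mathsf SW)_c$ is $K$-bounded for all $c\ge R$.
\end{proposition}

We recall what we need about tilt stability, in the notation of \cite[Section~1]{FT1}. Let $H$ be the hyperplane class. For $w>b^2/2$, the slope
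\[
\nu_{b,w}=\frac{H\ch_2-5w\ch_0}{H^2\ch_1-5b\ch_0}
\]
defines a weak stability condition on the tilted heart.
\begin{enumerate}
\item[(W1)] The walls for a class of rank one are chords of the parabola $w=b^2/2$, on lines through $(H^2\ch_1/5,\,H\ch_2/5)$. For a class of rank zero they are parallel chords. The semistable factors on a wall have $\nu_{b,w}$ equal to the slope of the wall. They satisfy $H^2\ch_1-5b\ch_0\ge0$ along the whole chord, and they satisfy the Bogomolov inequality \cite{BMT,BMS}.
\item[(W2)] For classes of finite slope there are generalized Donaldson--Thomas invariants $\mathsf J_{b,w}$, and they obey the Joyce--Song wall-crossing formula \cite{JS}, \cite[Section~4]{FT0}. For $\ch=(1,0,-d,-m)$, $b<0$ and $w\gg0$, they are the invariants $I_{m,d}$ that count ideal sheaves.
\item[(W3)] If $b$ is an integer, every $\nu_{b,w}$-semistable object on $X$ satisfies \cite[Theorem~2.8]{Li}
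\[
(x_1^2-2x_0x_2)\,w+(3x_0x_3-x_1x_2)\,b+2x_2^2-3x_1x_3\ge0,\qquad x_i=H^{3-i}\ch_i .
\]
\item[(W4)] $\sum I_{m,d}(-y)^mQ^d$ equals $\exp\Phi(Q)$ times a unit of $\CC[[y]]$ \cite{Br,PP}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:wall}]
\textbf{Step 1.} \emph{The walls.}
Let $\ch(v)=(1,0,-d,-m)$ with $0\le d\le D$, and let $k\ge K$. The line of slope $-k$ through $(0,-d/5)$ meets the parabola at
\[
b_\pm=-k\pm\varrho,\qquad\varrho=\sqrt{k^2-2d/5}\ge k/2 .
\]
Suppose that $v$ splits on this chord into semistable factors with ranks $\rho_i$ and first Chern classes $c_iH$. The numbers $c_i-b_+\rho_i$ are nonnegative, and their sum is $k-\varrho<2\varrho$. A factor of negative rank would have
\[
c_i-b_+\rho_i=(c_i-b_-\rho_i)+2\varrho|\rho_i|\ge2\varrho .
\]
So one factor has rank one, and all others have rank zero and $0<c_i<2\varrho$. The same inequality shows that these rank zero classes have no walls on or above the chord. Their invariants are thus the large volume ones, which we denote by $\mathsf J(\gamma)$.

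The rank one factor is the twist by $\cO(-r)$ of a class $(1,0,-d',-m')$, where $1\le r\le k$ and $d'\ge0$. Equality of slopes gives
\begin{equation}\label{eq:drop}
d-d'=5r(k-r/2)\ge rk\ge rK .
\end{equation}
In particular only finitely many $k$ occur, and they are all at most $D$.

\smallskip\noindent\textbf{Step 2.} \emph{The operator.}
The numerical Grothendieck group has the basis $\cO$, $\mathsf h=\cO(1)-\cO$, $\mathsf l$, $\mathsf p$. Here $\mathsf l$ is the class of $\cO(-1)$ on a line and $\mathsf p$ is the class of a point. The Joyce--Song Lie algebra has the bracket $[\mathsf e^v,\mathsf e^{v'}]=(-1)^{\chi(v,v')}\chi(v,v')\mathsf e^{v+v'}$. Choose signs $\varsigma(v)$ with
\[
\varsigma(v+v')=(-1)^{\chi(v,v')}\varsigma(v)\varsigma(v'),
\]
equal to $1$ on the basis. Put $\mathsf x^v=\varsigma(v)\mathsf e^v$, so that $[\mathsf x^v,\mathsf x^{v'}]=\chi(v,v')\mathsf x^{v+v'}$. We write $u^cQ^ey^n$ for $\mathsf x^v$ when $v=\cO+c\mathsf h-e\mathsf l-n\mathsf p$.

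We have $\cO(c)=\cO+c\mathsf h+5\binom c2\mathsf l+5\binom{c+1}3\mathsf p$. Take $\varsigma(\cO(c))$ as the sign of $\mu_c$. For $v=\cO(c)\otimes(\cO-d\mathsf l-m\mathsf p)$ we then get
\[
\mathsf e^v=u^c\mu_c\,(Qy^c)^d(-y)^m .
\]
For irrational $\kappa>K$, let $W^\kappa\in\mathcal M$ be the sum of the terms $\mathsf J_{b,w}(v)\,\mathsf e^v$ over these classes. Here $(b,w)$ lies on the line of slope $-\kappa$ through the point attached to $v$ in (W1). After untwisting by $\cO(c)$, this is the line of Step~1 with $k=\kappa+c$. Its chord contains a point with $b$ a negative integer. So (W3) shows that the invariant vanishes unless
\begin{equation}\label{eq:BMT}
m\ge-\tfrac23(\kappa+c)\,d .
\end{equation}

Now let $\kappa$ cross a wall $k>K$. Put $\epsilon_k=\sum\mathsf J(\gamma)\mathsf e^\gamma$, summed over the rank zero classes of slope $-k$ that occur in Step~1. On one side of the wall all rank one factors have slope greater than $-k$, and on the other side they have slope less than $-k$. The Joyce--Song formula equates the slope-ordered products on the two sides. Its rank one part therefore reads
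\begin{equation}\label{eq:wc}
W^{k-}=\exp(\pm\operatorname{ad}\epsilon_k)\,W^{k+}.
\end{equation}
This holds for all coefficients with $d\le\min(D,cK)$. Indeed, by \eqref{eq:drop} the rank one factors of such a class satisfy the same inequality, so no negative $c$ appears.

A class $\gamma=r\mathsf h-e\mathsf l-n\mathsf p$ of slope $-k$ has $e=5r(k+\frac12)\ge rK$. For fixed $r$ and $e$, (W3) bounds $n$ from below. Since $\chi(\gamma,\mathsf p)=0$, the map $\operatorname{ad}\mathsf x^\gamma$ acts on rank one as $u^rQ^ey^n$ times a constant linear combination of $1$, $u\partial_u$ and $\partial$. Hence $\operatorname{ad}\epsilon_k\in\fg$.

\smallskip\noindent\textbf{Step 3.} \emph{Normalization.}
Take $\kappa$ slightly larger than $K$. By \eqref{eq:BMT}, $W^\kappa$ is $K$-bounded. By \eqref{eq:wc}, its components with $c\ge R$ are obtained from $W^\infty$ by an element of $\exp\fg$. By (W4), $W$ is obtained from $W^\infty$ by multiplying the $c$-th component by $G_0G_1^c$, for two units $G_0,G_1$ of $\CC[[y]][[Q]]$. This operation normalizes $\fg$ and preserves boundedness.
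\end{proof}

\subsection{Recovering an operator from its action}
Put
\[
L=\lfloor D^{1/20}\rfloor,\qquad p=\lfloor D^{1/4}\rfloor,\qquad
\cC=\{iL+a:\ 1\le i\le R,\ a=0,1,2\}.
\]
Every $c\in\cC$ satisfies $2R\le c\le2D^{3/50}$. Identify $\xi\in\fg$ with the column of its $3R$ coefficients. Then $(\xi W)|_\cC=\bH\xi$, where $\bH$ is the square matrix whose row $c\in\cC$ consists of the blocks
\[
Z_{c-r}\,\mathbf z_{c-r}\quad(1\le r\le R),\qquad\mathbf z_n=(1,\ n,\ \partial\log Z_n).
\]

\begin{lemma}\label{lem:H}
For large $D$ we have $\bH^{-1}=Q^{-p}\sum_{d\ge0}\mathbf B_dQ^d$, where the entries of $\mathbf B_d$ are Laurent polynomials in $y$ of order at least $-p-d^2$. For admissible $(y,t)$, the series converges on $0<|Q|\le e^{-t}$. On $|Q|=e^{-t}$, the entries of $\bH^{-1}$ and the $Z_c$ with $c\le\max\cC$ have modulus at most $e^p$.
\end{lemma}

\begin{proof}
Expand $\det\bH$ along the $R$ blocks of columns. The terms are indexed by the three-to-one maps $r:\cC\to\{1,\dots,R\}$. Each term is $\pm\prod_cZ_{c-r(c)}$ times a product of $R$ determinants of triples of vectors $\mathbf z_n$.

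Let $r_0(iL+a)=R+1-i$. For $c<c'$ and $r<r'$, equation \eqref{eq:second} shows that
\[
\frac{Z_{c-r}\,Z_{c'-r'}}{Z_{c-r'}\,Z_{c'-r}}
\]
is, up to sign, a product of $(c'-c)(r'-r)$ factors $\vartheta(Qy^n)$ with $n\ge0$. Any map other than $r_0$ can be sorted into $r_0$ by such exchanges, and at least one of them has $c'-c\ge L-2$. Also $\det(\mathbf z_n,\mathbf z_{n+1},\mathbf z_{n+2})=-Y(Qy^n)$, again by \eqref{eq:second}. Hence, for suitable $n_i\ge0$,
\begin{equation}\label{eq:det}
\det\bH=\pm\prod_{c\in\cC}Z_{c-r_0(c)}\cdot\Bigl(\prod_{i=1}^RY(Qy^{n_i})+\Theta\Bigr),
\end{equation}
where each term of $\Theta$ contains at least $L-2$ factors $\vartheta(Qy^n)$.

Consider the ring of series in $\CC[y^{\pm1}][[Q]]$ whose coefficient of $Q^d$ has $y$-order at least $-d^2$. It contains $Z_n/\mu_n$, $\partial\log Z_n$ and $\vartheta(Qy^n)$. The bracket in \eqref{eq:det} has constant term $5^R$, so it is a unit of this ring. A product of at most $6R$ monomials $\mu_n^{\pm1}$ with $n\le\max\cC$ has exponents $O(D^{19/100})$. Cramer's rule now gives the first claim.

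Let $(y,t)$ be admissible. By (A1) and \eqref{eq:logZ}, both $\log(Z_n/\mu_n)$ and $\partial\log Z_n$ are $O(1+n^2)$ on $|Q|\le e^{-t}$. By (A2), $|\Theta|\le D^{O(R)}e^{-10(L-2)}$ there, so the bracket has modulus at least $\frac12C_0^{-R}$. On the circle $|Q|=e^{-t}$ we have $\log|Z_n|=O(D^{3/25}\log^2D)$. The remaining claims follow from Cramer's rule.
\end{proof}

\subsection{Elimination of the rank zero invariants}\label{sec:elim}
We have no control over the size of $\mathsf S$. We replace it by an operator built from $W$ alone, which differs from $\mathsf S$ by a bounded one.

Put $J=\lfloor D^{1/2}\rfloor$ and $e_j=K+jJ$. Let $[\,\cdot\,]_j$ keep the powers $Q^e$ with $e_j-p\le e<e_{j+1}+p$. Let $\pi_j$ keep the monomials $u^rQ^e$ with $\max(e_j,rK)\le e<e_{j+1}$, so that its image lies in $\fg$. Set $\mathsf T_0=1$. As long as $e_j\le D-K$, define
\begin{equation}\label{eq:rec}
\xi_j=\pi_j\,\bH^{-1}\bigl[(\mathsf T_jW)|_\cC\bigr]_j,\qquad
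\mathsf T_{j+1}=\exp(-\xi_j)\,\mathsf T_j .
\end{equation}
Let $\mathsf T$ be the last operator obtained. All coefficients in \eqref{eq:rec} are Laurent polynomials in $y$.

\begin{lemma}\label{lem:bounded}
The component $(\mathsf TW)_K$ is $2K$-bounded.
\end{lemma}

\begin{proof}
Put $\Lambda_j=K+5pj$. There are at most $2D^{1/2}$ steps, so $\Lambda_j\le2K$. We show by induction that
\begin{equation}\label{eq:factor}
\mathsf T_j=\exp(\varepsilon_j)\,\mathsf L_j\,\mathsf S,
\end{equation}
where $\varepsilon_j\in\fg$ has $Q$-order at least $e_j$ and $\log\mathsf L_j$ is $\Lambda_j$-bounded. For $j=0$ take $\mathsf L_0=1$ and $\varepsilon_0=-\log\mathsf S$.

Assume \eqref{eq:factor}, and put $V=\mathsf L_j\mathsf SW$. By Proposition~\ref{prop:wall}, $V_c$ is $\Lambda_j$-bounded for $c\ge2R$. Also $V$ agrees with $W$ in relative degrees below $K$. Therefore
\[
(\mathsf T_jW)|_\cC=V|_\cC+\bH\varepsilon_j+O(Q^{e_j+K-p}).
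\]
The error is removed by $[\,\cdot\,]_j$. Both $\bH$ and $\bH^{-1}$ have poles of order at most $p$, so $\pi_j\bH^{-1}[\bH\varepsilon_j]_j=\pi_j\varepsilon_j$. Thus
\[
\xi_j=\pi_j\varepsilon_j+\eta_j,\qquad\eta_j=\pi_j\bH^{-1}[V|_\cC]_j .
\]
By Lemma~\ref{lem:H}, the coefficient of $Q^e$ in $\eta_j$ has $y$-order at least
\[
-\Lambda_j(e+2p)-2p-(J+2p)^2\ \ge\ -\Lambda_{j+1}\,e .
\]
Here we used $e\ge K$, $\Lambda_j\le2K$ and $2p+(J+2p)^2\le2D\le pK$. Since $2e_j\ge e_{j+1}$, the Baker--Campbell--Hausdorff formula gives
\[
\exp(-\xi_j)\exp(\varepsilon_j)=\exp(\varepsilon_{j+1})\exp(-\eta_j)
\]
with $\varepsilon_{j+1}$ of $Q$-order at least $e_{j+1}$. Taking $\mathsf L_{j+1}=\exp(-\eta_j)\mathsf L_j$ completes the induction.

For the last $j$, the $Q$-order of $\varepsilon_j$ exceeds $D-K$. For $r\ge1$, the monomial $\mu_{K-r}/\mu_K$ is divisible by $Q^{5(K-1)}$. So $\exp(\varepsilon_j)$ does not change the $K$-th component in relative degrees up to $D$, and $(\mathsf TW)_K=V_K$.
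\end{proof}

Fix an admissible pair $(y,t)$. For a Laurent polynomial $G=\sum G_eQ^e$ put $\|G\|=\sum|G_e(y)|e^{-te}$. For a vector or a matrix, add the norms of the entries.

\begin{lemma}\label{lem:small}
Put $\theta=D^{-1/5}$. Then $\|\xi_j\|\le\exp\bigl(\theta(e_j-K/2)\bigr)$ for all $j$.
\end{lemma}

\begin{proof}
We use induction on $j$. The operator $\mathsf T_j$ is a sum of at most $D^R$ words $\xi_{i_1}\cdots\xi_{i_n}$, with $n\le R$, all $i_a<j$, and coefficients of modulus at most one. Only the words with $\sum_ae_{i_a}<e_{j+1}+2p$ contribute to $\xi_j$. For such a word, $\prod_a\|\xi_{i_a}\|$ is at most
\[
1\quad(n=0),\qquad e^{\theta(e_j-J-K/2)}\quad(n=1),\qquad e^{\theta(e_j+J+2p-K)}\quad(n\ge2).
\]
The middle bound is the largest of the three. Each derivative in a word costs a factor of at most $D$. Lemma~\ref{lem:H} and Cauchy's inequalities bound the norms of the relevant truncations of $Z_c$ and $\bH^{-1}$ by $D^2e^p$. Hence
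\[
\|\xi_j\|\le D^{O(R)}e^{2p-\theta J}\,e^{\theta(e_j-K/2)}.
\]
Since $\theta J\sim D^{3/10}$, we have $D^{O(R)}e^{2p-\theta J}<1$ for large $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
Define
\[
E(y)=y^{-KD}\,[Q^D]\log\frac{(\mathsf TW)_K}{Z_K}.
\]
By Lemma~\ref{lem:bounded}, the coefficient of $Q^D$ in $\log\bigl((\mathsf TW)_K/\mu_K\bigr)$ has $y$-order at least $-2KD$. By \eqref{eq:logZ}, it equals $y^{KD}(\Phi_D^++E)$ plus a polynomial in $y$. This proves (a).

For (b), move the derivatives in each word of $\mathsf T$ to the right. Only words with $\sum_ae_{i_a}\le D$ occur. So Lemma~\ref{lem:small} gives
\[
\frac{(\mathsf TW)_K}{Z_K}\equiv1+\Psi\pmod{Q^{D+1}},\qquad
\Psi=\sum_{r=1}^R\sum_{i=0}^RG_{r,i}(Q)\,\frac{\partial^iZ_{K-r}}{Z_K},
\]
with polynomials $G_{r,i}$ of norm at most $D^{O(R)}e^{\theta D}$. The function $\Psi$ is holomorphic on $|Q|\le e^{-t}$ and vanishes at $0$. On this disc, (A1) gives $|\partial^iZ_{K-r}/Z_{K-r}|\le D^{O(R)}$. By \eqref{eq:second} and (A2),
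\[
|Z_c/Z_{c+1}|=|Z_0/Z_1|\prod_{n<c}|\vartheta(Qy^n)|\le e^{2C_0-10c}.
\]
As $\theta D+R\log D=o(K)$, it follows that $|\Psi|\le e^{-9K}$. Cauchy's inequality and $|y|^{-KD}\le e^K$ give $|E(y)|\le2e^{tD-8K}$.
\end{proof}

\section{The strip estimate and the proof of Theorem~\ref{thm:tame}}\label{sec:strip}

\subsection{The strip estimate}
Put $\varphi_d(s)=\Phi_d^+(e^{is/d})$. This is an even entire function, bounded on the strip $\Sigma=\{|\Im s|\le1\}$. For $0<\delta\le1$ and $0<\sigma\le\frac12$, set
\[
h(s)=\delta\log^+\frac{|s|}\sigma,\qquad
M_d=M_d(\delta,\sigma)=\sup_{s\in\Sigma}\Bigl(\frac1d\log\bigl(d^4|\varphi_d(s)|\bigr)-h(s)\Bigr).
\]
The next proposition says that a gain near $s=0$ spreads over the whole strip.

\begin{proposition}\label{prop:strip}
Fix $t_1>t_c$, the parameters $\delta,\sigma$, a number $\beta\in(0,1]$, and an integer $d_1$ that is large enough in terms of $t_1$. The following holds for all sufficiently large $D$. Let $t_1+\beta\le M\le\log D$ and $2\le S\le D^{1/300}$, and suppose that
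\begin{enumerate}
\item[(i)] $M_d\le M$ for $d_1<d\le D$;
\item[(ii)] $d^4|\varphi_d(s)|\le e^{d(M-\beta)}$ for $d_1<d\le D$ and $|s|\le\sigma$;
\item[(iii)] $D^4|\varphi_D(s)|\le e^{D(M-\beta+h(s))}$ for $s\in\Sigma$ with $|s|\ge S$.
\end{enumerate}
Then $M_D\le M-\beta\sigma/(40S^2)$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Admissibility.}
Let $0\le\Im s\le1$ and $|\Re s|\le\pi D$, and put $y=e^{is/D}$. Put $t=M-\beta$ if $|s|\le\sigma$, and $t=M+h(s)$ otherwise. We claim that $(y,t)$ is $C_0$-admissible, with $C_0$ depending only on $t_1$ and $d_1$.

For $d_1<d\le D$ we have $\Phi_d^+(y)=\varphi_d(sd/D)$ and $h(sd/D)\le h(s)$. So (i) and (ii) give $|\Phi^+_d(y)|e^{-td}\le d^{-4}$. On $|Q|\le e^{-t}$, the terms of degree $d$ in (A1), in $Y$ and in the exponent of \eqref{eq:theta} are thus at most $4d^{-3}+d^3a_de^{-t_1d}$. By \eqref{eq:ad}, their sum is as small as we wish when $d_1$ is large.

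For $d\le d_1$, each of these terms differs from its value at $y=1$ by $O(|y-1|e^{-h(s)})$. This is $O(D^{-\delta})$, because $|y-1|\le\min(2,|s|/D)$. By Proposition~\ref{prop:g0} and \eqref{eq:mirror}, on $|Q|\le e^{-t_1}$ we have $|\exp(\partial^2F_0)|\le e^{-12}$, and $\partial^3F_0$ is bounded away from zero. The claim follows.

\smallskip\noindent\textbf{Step 2.} \emph{The upper half-plane.}
Apply Theorem~\ref{thm:cancel} with $R=\lceil16S^2/(\beta\sigma)\rceil$. Then
\begin{equation}\label{eq:K}
\frac{\beta\sigma D}{17S^2}\le K\le\frac{\beta\sigma D}{8S^2}.
\end{equation}
By Step~1 and periodicity, $|E(e^{is/D})|\le e^{D(M+h(s))-K}$ for $0\le\Im s\le1$. For $|s|\le\sigma$ we may replace $M$ by $M-\beta$. Put
\[
\psi(s)=\tfrac12D^4e^{3iKs}\,(\Phi_D^++E)(e^{is/D}).
\]
By Theorem~\ref{thm:cancel}(a), $\psi$ is bounded on $\Im s\ge0$. The function
\[
\frac1D\log|\psi(s)|-M-\delta\log\frac{|s|}\sigma+\beta\sigma\frac{\Im s}{|s|^2}
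\]
is subharmonic on $\{\Im s>0,\ |s|>\sigma\}$ and tends to $-\infty$ at infinity. It is nonpositive on the real axis by (i), and on the half circle by (ii). So it is nonpositive throughout.

\smallskip\noindent\textbf{Step 3.} \emph{The strip.}
For $\Im s=1$ and $|s|\le S$, Step~2 and \eqref{eq:K} give
\[
D^4|\varphi_D(s)|\le e^{D(M+h(s))}\bigl(2e^{3K-\beta\sigma D/S^2}+D^4e^{-K}\bigr)\le e^{D(M+h(s))-K/2}.
\]
Together with (ii), (iii) and the evenness of $\varphi_D$, this shows that
\[
\frac1D\log\bigl(D^4|\varphi_D(s)|\bigr)-h(s)\le M-\frac{\beta\sigma}{40S^2}
\]
on the disc $|s|\le\sigma$ and on both boundary lines of $\Sigma$. The left side is subharmonic on the rest of $\Sigma$ and tends to $-\infty$ at infinity. The maximum principle finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tame}}
Assume \eqref{H}. Since the exponents of $\Phi_d^+$ lie in $[-d^2,d^2]$, we have
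\begin{equation}\label{eq:Hstrip}
\sup_\Sigma|\varphi_d|\le e^d\max_{|y|=1}|\Phi_d^+(y)|\le\exp\bigl(o(d\log d)\bigr).
\end{equation}
For $0<|s|\le1$ we will use the expansion
\begin{equation}\label{eq:expand}
\sum_{g\ge0}N_{g,d}\,(s/d)^{2g-2}=\varphi_d(s)+\Phi_d^0(e^{is/d}),\qquad
|\Phi_d^0(e^{is/d})|\le\frac{2d^2a_d}{|s|^2}.
\end{equation}

\begin{lemma}\label{lem:Mbounded}
If $\delta\le1/20$, the sequence $M_d(\delta,\sigma)$ is bounded above.
\end{lemma}

\begin{proof}
Decreasing $\sigma$ increases $h$, so we may take $\sigma=\frac12$. Suppose that the sequence is unbounded. Then there are $D$ with $M_D=\max_{d\le D}M_d$, for which both $D$ and $M:=M_D$ are arbitrarily large. By \eqref{eq:Hstrip} we have $M\le\log D$, and condition (iii) of Proposition~\ref{prop:strip} holds with $S=D^{1/300}$. Condition (i) holds by the choice of $D$. We check (ii).

Let $d\le D$. Cauchy's inequality for \eqref{eq:expand} on $|s|=1$ gives, for large $M$,
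\begin{equation}\label{eq:tail}
|N_{g,d}|\le2\cdot2^{d/20}e^{Md}d^{2g-2}\le e^{2Md}d^{2g}.
\end{equation}
Apply Lemma~\ref{lem:gevrey} with $B=2M$ on the curve $|Q|=e^{-t_c-1}$. For large $M$ we get
\begin{equation}\label{eq:head}
|N_{g,d}|\le C\,e^{(t_c+1)d}\,(2g)!\,e^{7Mg},\qquad g\le D/3,
\end{equation}
with $C$ absolute. The cases $g=0,1$ follow from the convergence of the potentials.

On $|s|=\frac12$, use \eqref{eq:head} for $g\le d/20$ and \eqref{eq:tail} for $g>d/20$. This gives
\[
|\varphi_d(s)|\le6Cd^2e^{(t_c+1+7M/20)d}+11\cdot2^{-d/20}e^{Md}+8d^2a_d\le12\cdot2^{-d/20}e^{Md}.
\]
As $(\log2)/20>1/40$, condition (ii) holds with $\beta=1/40$ and a fixed $d_1$. Proposition~\ref{prop:strip}, with $t_1=t_c+1$, gives $M_D<M$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Fix $\epsilon\in(0,1)$ and put $t_1=t_c+\epsilon$. By Lemma~\ref{lem:Mbounded} and \eqref{eq:expand}, there is $B\ge1$ with $|N_{g,d}|\le e^{Bd}d^{2g}$ for all $g$ and $d$. Lemma~\ref{lem:gevrey} with $D=\infty$ then gives
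\[
|N_{g,d}|\le C_1^{g+1}(2g)!\,e^{t_1d}.
\]
Choose $\sigma\le\frac12$ with $8C_1\sigma^2\le1$ and $\sigma^2\le e^{-B}$. On $|s|=\sigma$, use the second bound for $g\le d$ and the first for $g>d$. This gives
\begin{equation}\label{eq:disc}
\max_{|s|\le\sigma}|\varphi_d(s)|=O(d^2e^{t_1d}).
\end{equation}

Next choose $\delta\le1/20$ with $\delta\log(1/\sigma)\le\epsilon$, and put $M^*=\limsup_dM_d(\delta,\sigma)<\infty$. We claim that $M^*<t_1+2\epsilon$.

Suppose not. Since $M_d(\delta/2,\sigma)$ is bounded above, there is a fixed $S$ such that condition (iii) holds with $\beta=\epsilon$, for all $D$ and all $M\ge M^*$. Put
\[
M=M^*+\frac{\epsilon\sigma}{80S^2}.
\]
If $d_1$ is large, then (i) holds by the definition of $M^*$, and (ii) holds by \eqref{eq:disc}. Proposition~\ref{prop:strip} gives $M_D\le M^*-\epsilon\sigma/(80S^2)$ for all large $D$. This is impossible, so the claim holds.

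Since $h\le\epsilon$ on the unit disc, we obtain $|\varphi_d(s)|=O(e^{(t_c+4\epsilon)d})$ on $|s|=1$. Cauchy's inequality for \eqref{eq:expand} now gives $|N_{g,d}|\le C_\epsilon\,e^{(t_c+4\epsilon)d}d^{2g}$ for all $g$ and $d$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}\label{sec:end}
By Theorems~\ref{thm:gap} and~\ref{thm:tame}, hypothesis \eqref{H} is false.

Suppose that Theorem~\ref{thm:main} fails, so that $\max_m|\Omega(d,m)|\le\exp(o(d\log d))$. Divide \eqref{eq:index} by $2-y-y^{-1}$, subtract the value at $y=1$, and divide again. The result is $\sum_{g\ge1}n_{g,d}(2-y-y^{-1})^{g-1}$. These Laurent polynomials have $O(d^2)$ terms, so each step increases the coefficients by at most a power of $d$. By \eqref{eq:GV} we obtain \eqref{H}, a contradiction. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
The first statement follows from Theorem~\ref{thm:main} and $\Omega(d,m)=\Omega(d,-m)$. If $\Phi^+$ or $\exp\Phi^+$ converged uniformly on $|y|=1$ at some $Q\ne0$, then $\Phi^+$ would be bounded on a smaller disc, uniformly in $y$. This would imply \eqref{H}.
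\end{proof}

\appendix

\section{The periods along the cut}

We prove Proposition~\ref{prop:g0}. The main point is that $1/t$ traces a convex arc as $z$ runs from $1$ to $\infty$. A prime denotes $z\partial_z$, and $[a,b]=ab'-a'b$.

\smallskip\noindent\textbf{Step 1.} \emph{An integral representation.}
By the multiplication formula and Euler's beta integral,
\[
\gamma(s):=\frac{\Gamma(1+5s)}{5^{5s}\Gamma(1+s)^5}
=\prod_{j=1}^4\frac{\Gamma(s+j/5)}{\Gamma(j/5)\Gamma(s+1)}
=\int_0^1x^s\rho(x)\frac{dx}x,
\]
with $\rho$ positive and continuous on $(0,1)$. For $\Im z>0$ put
\[
\varpi_j(z)=\int_0^1\frac{(-\log xz)^j}{1-xz}\,\rho(x)\frac{dx}x .
\]
For $|z|<1$ we have $\sum_j\varpi_j(-\epsilon)^j/j!=\sum_n\gamma(n+\epsilon)z^{n+\epsilon}$. Therefore
\begin{gather*}
\varpi_0=I_0,\qquad\varpi_1=-I_1,\qquad\varpi_2=2I_2+\tfrac{10}3\pi^2I_0,\\
V:=\tfrac16(20\pi^2\varpi_1-\varpi_3)=I_3-\tfrac53\pi^2I_1-40\zeta(3)I_0 .
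\end{gather*}
The integral shows that $I_0\neq0$ on $\mathscr U$. Stirling's formula gives $\gamma(n)\le\sqrt5/(4\pi^2n^2)$, with ratio tending to one. So $\varpi_0(1)\le1+\sqrt5/24$. Also $\varpi_1(1)\ge-\frac{d\gamma}{ds}(0)=\log5^5$. Hence $t_c>7$.

At $z=1$ the local exponents are $0,1,1,2$. The functions $\varpi_1$ and $\varpi_2$ are holomorphic there, and $\varpi_0'=-\frac{\sqrt5}{4\pi^2}\log\Delta+O(1)$. Consequently
\begin{equation}\label{eq:I11}
I_{11}=-c_*\log\Delta+O(1),\qquad c_*>0 .
\end{equation}
This proves (c).

From now on we take boundary values on the upper side of the cut $z>1$. There $\varpi_1,\varpi_2,V$ are real, $\varpi_1>0$, and $\Im\varpi_0=\pi\rho(1/z)>0$. The standard relation $[I_0,I_3]=[I_1,I_2]$ becomes
\begin{equation}\label{eq:lag}
[\varpi_0,V]+\tfrac12[\varpi_1,\varpi_2]=0 .
\end{equation}
Its imaginary part shows that $V$ is a nonzero real multiple of $\Im\varpi_0$ on the cut.

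The first two poles of $\gamma$ give $\rho(x)=b_1x^{1/5}+b_2x^{2/5}+O(x^{3/5})$, with $b_1,b_2$ real and nonzero. Put $c_k=\cot(k\pi/5)$. Taking Mellin transforms of the three kernels, we find, as $z\to\infty$ in the upper half-plane,
\begin{equation}\label{eq:inf}
(\varpi_0,\varpi_1,\varpi_2)=\sum_{k=1,2}\pi b_k(c_k+i)\,z^{-k/5}\bigl(1,\ \pi(c_k-i),\ 2\pi^2c_k(c_k-i)\bigr)+O(z^{-3/5}).
\end{equation}
This is the start of a convergent series in $z^{-1/5}$, so it may be differentiated.

\smallskip\noindent\textbf{Step 2.} \emph{Convexity.}
Put $f=1/t=\varpi_0/\varpi_1$. The real span of $\varpi_0,i\varpi_1,\varpi_2,iV$ is preserved by the monodromy at $0$, which shifts the logarithm by $2\pi i$. It is also preserved by the monodromy at $1$, which adds $\pm2i\Im\varpi_0$ to $\varpi_0$ and fixes the other three. The monodromy is irreducible. So, after rescaling the holomorphic form $\omega$ of the mirror family by a constant, these four functions are its periods over a real basis.

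Suppose that $[\varpi_1,V]=0$ at a point of the cut. Then some nonzero real combination of $\omega$ and $\omega'$ has vanishing $\varpi_1$- and $V$-periods, so all four of its periods are real. This contradicts $F^2\cap\overline{F^2}=0$ for the Hodge filtration. Hence $\Im f'\neq0$ on the cut. Since $\Im f$ is positive and starts at $0$, the angle $\alpha=\arg f'$ lies in $(0,\pi)$.

Let $\Pi=(\Re\varpi_0,V,\varpi_1,\varpi_2)$. By \eqref{eq:lag} and its derivative, $\Pi,\Pi',\Pi''$ span the hyperplane orthogonal to $\Pi$ for the symplectic form in \eqref{eq:lag}. This hyperplane does not contain $(0,0,0,1)$, because $\varpi_1\ne0$. So the Wronskian of $\Re\varpi_0,V,\varpi_1$ has no zero. This says that the plane curve $f$ has nonzero curvature, so $\alpha$ is monotone.

By \eqref{eq:I11}, $\alpha\to0$ as $z\to1$. By \eqref{eq:inf}, as $z\to\infty$ we have
\[
\alpha\to3\pi/5,\qquad f\to f_\infty=\pi^{-1}e^{i\pi/5}\sin(\pi/5).
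\]
The arc is therefore convex, and lies in the triangle bounded by its chord and its two end tangents. The vertices of this triangle are $1/t_c$, $|f_\infty|$ and $f_\infty$. Since $\Re f_\infty>1/7>1/t_c$, we obtain
\begin{equation}\label{eq:triangle}
1/t_c\le\Re f\le|f|\le|f_\infty|,\qquad0\le\arg f\le\pi/5 .
\end{equation}

\smallskip\noindent\textbf{Step 3.} \emph{Proof of (a).}
By \eqref{eq:triangle} we have $\Re t\le t_c$ on the cut and at infinity. So all boundary values of $|Q|$ on $\mathscr U$ are at least $e^{-t_c}$. The holomorphic function $Q$ has a single simple zero in $\mathscr U$. It is therefore a proper map of degree one over the disc $|Q|<e^{-t_c}$, which proves (a).

On the cut, $I_{11}=f'/f^2$ has argument in $(-2\pi/5,3\pi/5)$. Near $z=1$ its argument is close to $0$, by \eqref{eq:I11}. On a large upper half circle its argument is close to the interval $[0,\pi/5]$, by \eqref{eq:inf}. By reflection, $I_{11}$ avoids the negative real axis on a keyhole contour around $\mathscr U$. Hence it has no zero in $\mathscr U$.

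\smallskip\noindent\textbf{Step 4.} \emph{Proof of (b).}
Put $v=\varpi_2/\varpi_1$ and $\eta=fv'/f'$. By \eqref{eq:mirror},
\[
-\partial^2F_0=\tfrac52\,(vt)'/t'=\tfrac52(v-\eta).
\]
Dividing \eqref{eq:lag} by $\varpi_1^2$ gives $\Im(\bar ff')=-\kappa v'$ on the cut, for a real constant $\kappa\neq0$. The left side is positive. Indeed, $f$ is $1/t_c$ plus an integral of vectors with arguments in $[0,\alpha]$, and $\alpha<\pi$. Hence $v'\ne0$, and $\Im(1/\eta)=-\kappa/|f|^2$.

By \eqref{eq:inf}, $v\to2\pi c_1$ and $\eta\to2\pi(i-c_2)$ at infinity. Thus $\kappa>0$ and $|f_\infty|^2/\kappa=2\pi(1+c_2^2)$. It follows that $v$ decreases, so $v\ge2\pi c_1$. By \eqref{eq:triangle},
\[
|\Re\eta|\le\frac{|f|^2}{2\kappa}\le\pi(1+c_2^2).
\]
On the cut we therefore have
\[
-\Re\,\partial^2F_0\ge\tfrac52\pi\,(2c_1-1-c_2^2)=12.9\ldots
\]
The function $\exp(\partial^2F_0)$ is holomorphic on $\mathscr U$, and bounded near $1$ and $\infty$. The maximum principle gives (b). \qed

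\end{document}
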